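\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathcal C}}
\def\LL{{\mathcal L}}
\def\FF{{\mathcal F}}
\def\PP{{\mathcal P}}
\def\dd{\,{\rm d}}
\def\NOM{Ne\v set\v ril and Ossona de Mendez}
\begin{document}
\title{First order convergence and the inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse problem for first order convergence asks which modelings are limits of finite graphs.
\NOM{} solved it for trees of bounded height and for mappings.
We prove that a sparse strong modeling of bounded tree-width is a limit if and only if
every first order sentence true in it has a finite model, and we show that
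this criterion fails in every minor-closed class of unbounded tree-width.
We also determine which strong modelings are limits of graphs of bounded tree-width.
For trees, this corrects and proves a conjecture of \NOM{}.
\end{abstract}

\section{Introduction}

A theory of graph limits has two basic tasks. One is to represent convergent sequences by limit objects.
The other, known as the inverse problem, is to decide which of the candidate objects represent a sequence.
In the dense setting, every graphon is a limit~\cite{Lov}.
The corresponding statement for graphs of bounded degree was the Aldous-Lyons conjecture~\cite{AL},
which was refuted by Bowen, Chapman, Lubotzky and Vidick~\cite{BCLV,BCV}.
We study the inverse problem for first order convergence,
introduced by \NOM{}~\cite{NOmem} as a common framework for both settings.

A {\em modeling} is a graph $M$ on a standard Borel space with a probability measure $\mu$ such that
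every first order definable set of tuples is Borel.
We always assume that $\mu$ has no atoms, as is the case for limits of graphs of growing order.
For a formula $\psi$ with $p$ free variables, the {\em Stone pairing} $\langle\psi,M\rangle$ is
the probability that $p$ independent random vertices satisfy $\psi$; for finite graphs we use the uniform measure.
The modeling $M$ is a {\em limit} of finite graphs $(G_n)_{n\in\NN}$ if
$\langle\psi,G_n\rangle\to\langle\psi,M\rangle$ for every first order formula $\psi$.
It is {\em strong} if it obeys the strong finitary mass transport principle:
if $A$ and $B$ are Borel sets, each vertex of $A$ has at least $a$ neighbors in $B$ and
each vertex of $B$ has at most $b$ neighbors in $A$, then $a\mu(A)\le b\mu(B)$.
Finally, $M$ has the {\em finite model property (in a class $\CC$)} if
every first order sentence true in $M$ is true in some finite graph (from $\CC$).
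Every limit has this property.

Much is known about existence. Convergent sequences have limit modelings in all monadically stable classes~\cite{BNO}, and
they have strong ones in the case of trees~\cite{NOtrees} and of graphs of bounded tree-width~\cite{GKM}.
Christofides and Kr\'al'~\cite{CK} examined how faithfully a modeling reflects its sequence.
They proved that almost every rooting of a limit comes from rootings of the sequence, while a particular rooting need not;
see also~\cite{HHN}. We consider the underlying question, in which no sequence is given.

\begin{problem}
\label{prob}
Which strong modelings with the finite model property are limits of finite graphs?
\end{problem}

\NOM{} solved the inverse problem for colored trees of bounded height~\cite{NOmem} and
for structures with a single unary function~\cite{NOmap}.
They conjectured that every strong tree modeling with the finite model property is a limit of finite trees~\cite[Section 9]{NOtrees}.
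For Benjamini-Schramm convergence, graphings of bounded tree-width are known to be limits,
since they are treeable~\cite{CPTT,JS} and treeable graphings are sofic~\cite{EL}.
However, such approximations may be wrong at a small fraction of the vertices,
whereas a first order sentence can detect a single wrong vertex.

To state our results, let $Z$ be the set of vertices of infinite degree in $M$, and let $M^\circ=M-Z$.
The {\em anchors} of a component of $M^\circ$ are its neighbors in $Z$.
Two disjoint vertex sets are {\em twins} if they induce isomorphic subgraphs and
corresponding vertices have the same neighbors outside their respective sets.
We call $M$ {\em sparse} if
\begin{itemize}
\item[(S1)] the average degree $\int\deg(x)\dd\mu(x)$ is finite, so that $\mu(Z)=0$,
\item[(S2)] for almost every $x$, the component of $x$ in $M^\circ$ has finitely many anchors, and
\item[(S3)] for almost every $x$, this component is infinite or has infinitely many twins.
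\end{itemize}
Every locally finite modeling of finite average degree is sparse.
So is every strong limit of graphs of bounded tree-width, as we will show.
The tree-width of $M$ is the supremum of the tree-widths of its finite subgraphs.
Our main result is the following first order version of the Aldous-Lyons statement.

\begin{theorem}
\label{thm-main}
A sparse strong modeling of bounded tree-width is a limit of finite graphs if and only if it has the finite model property.
\end{theorem}

The approximating graphs may need to have unbounded tree-width, and our second result says exactly when this can be avoided.
We call $M$ {\em hyperfinite} if there are Borel sets $X$ of arbitrarily small measure such that all components of $M-X$ are finite.

\begin{theorem}
\label{thm-class}
Let $\CC$ be a class of finite graphs of bounded tree-width that is defined by a monadic second order sentence.
A strong modeling is a limit of graphs from $\CC$ if and only if it is sparse, it is hyperfinite and it has the finite model property in $\CC$.
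\end{theorem}

Together with the existence theorem of~\cite{GKM}, this describes the limit objects of every such class completely.
For trees, the conditions reduce to a single inequality. We write $\deg_Z(x)$ for the number of neighbors of $x$ in $Z$.

\begin{corollary}
\label{cor-trees}
A strong modeling is a limit of finite trees if and only if it has the finite model property in the class of trees and
$\int(\deg(x)+\deg_Z(x))\dd\mu(x)\le 2$.
\end{corollary}

The inequality cannot be omitted, so the conjecture on trees needs this correction.
Among minor-closed classes, bounded tree-width is the exact boundary for both theorems.

\begin{theorem}
\label{thm-dich}
The following are equivalent for a minor-closed class $\CC$.
\begin{itemize}
\item[(a)] The class $\CC$ has bounded tree-width.
\item[(b)] Every sparse strong modeling with the finite model property whose finite subgraphs belong to $\CC$ is a limit of finite graphs.
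\item[(c)] Every sparse hyperfinite strong modeling with the finite model property in $\CC$ is a limit of graphs from $\CC$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm-main} is a special case of Theorem~\ref{thm-narrow} in Section~\ref{sec-main}.
The main step, carried out in Sections~\ref{sec-tree} and~\ref{sec-exact}, is an approximation with no wrong vertices.
Its use of balance equations goes back to Bowen's periodic approximations for free groups~\cite{Bow}, and
the plan of adding many copies of such an approximation to one finite model comes from~\cite{NOmap}.
Theorem~\ref{thm-class} and Corollary~\ref{cor-trees} are proved in Section~\ref{sec-class}.
Section~\ref{sec-counter} completes the proof of Theorem~\ref{thm-dich} and
shows that sparseness cannot be dropped from Theorem~\ref{thm-main}.
We do not characterize the limits among modelings that are not sparse.

\section{Notation}
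\label{sec-notation}

We follow~\cite{Die} for graphs and their ends, \cite{EF} for logic, and~\cite{KM} for Borel equivalence relations.
Graphs may have their vertices colored with finitely many colors.

A {\em boundaried graph} is a graph with a tuple of distinct vertices, which are treated as constants.
Its {\em $q$-type} is the set of sentences of quantifier depth at most $q$ that it satisfies.
There are finitely many $q$-types for each length of the tuple.
We use the following {\em composition principle}, a standard consequence of Ehrenfeucht-Fra\"\i ss\'e games.
Let a graph be the union of a boundaried graph $H$ and a graph $R$ that share exactly the boundary of $H$.
Then replacing $H$ with a graph of the same $q$-type does not affect the truth of any formula of depth at most $q$ at any tuple of vertices of $R$.
The same holds for monadic second order logic.

The {\em $(r,q)$-type} of a vertex $v$ is the $q$-type of the ball of radius $r$ around $v$, with boundary $v$.
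A {\em scattering sentence} asserts, for some $n$ and $d$, that
there are $n$ vertices at pairwise distance more than $d$ whose $(r,q)$-types belong to a given set.
We use Gaifman's theorem~\cite{EF} in the following form.
For every finite set $\Psi$ of formulas, there are $r$, $q$ and a finite set $\Sigma$ of scattering sentences such that,
for tuples of vertices at pairwise distance more than $2r+1$,
the truth of each $\psi\in\Psi$ is determined by the $(r,q)$-types of the vertices and by the truth values of the sentences in $\Sigma$.

A {\em graphing} is a locally finite Borel graph on a standard probability space such that
every Borel partial injection that keeps each vertex in its component preserves the measure.
We allow unbounded degrees and atoms.
Suppose that countably many objects are attached to each component in a Borel way.
Their {\em density} is obtained by assigning each object to a vertex of its component and
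taking the expected number of objects assigned to a random vertex. It does not depend on the assignment.
In particular, a Borel set that consists of finitely many vertices from each infinite component is null.

If $M$ is strong and $\mu(Z)=0$, then $M^\circ$ is a graphing.
Indeed, $M^\circ$ has a Borel coloring with countably many colors in which vertices at distance at most two get different colors~\cite{KST}.
The edges between any two colors form a matching, which preserves the measure by the mass transport principle with $a=b=1$.

A locally finite graph is {\em $k$-narrow} if none of its ends contains more than $k$ disjoint rays.
A locally finite graph of tree-width at most $k$ is $(k+1)$-narrow.
To see this, take $t$ disjoint rays in one end. There are $t$ disjoint finite connected sets, each meeting all these rays.
The unions of one such set with a long initial segment of one ray form a bramble of order at least $t$, so $t\le k+1$.

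\section{Narrow graphings are tree-like}
\label{sec-tree}

In this section, we cut a narrow graphing into finite pieces along small separators.
The treatment of ends follows the structure tree method~\cite{DD,TW}, which was brought to Borel graphs in~\cite{Tse,JS}.
The use of well-linked sets for uncrossing is taken from~\cite{RSX,Kor}.

Let $G$ be an infinite connected locally finite graph.
Its {\em items} are its vertices and edges, and a vertex is considered to be incident with itself.
For a set $A$ of items, $A^c$ is its complement and $\partial A$ is the set of vertices incident with an item of $A$ and an item of $A^c$.
The {\em order} of $A$ is $\lambda(A)=|\partial A|$. It is positive unless $A$ or $A^c$ is empty.
For sets of finite order,
\begin{equation}
\label{eq-sub}
\begin{aligned}
\lambda(A\cap B)+\lambda(A\cup B)&\le\lambda(A)+\lambda(B),\\
\lambda(A\setminus B)+\lambda(B\setminus A)&\le\lambda(A)+\lambda(B).
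\end{aligned}
\end{equation}
A set of finite order {\em contains} an end if it contains the items of a tail of each ray in that end.
Each end is contained in exactly one of $A$ and $A^c$.
By K\"onig's lemma, every infinite set $I$ of items accumulates at some end,
in the sense that each set of finite order containing the end contains infinitely many items of $I$.
If $G$ is $k$-narrow, then Menger's theorem for ends~\cite{Hal} gives the following.
\begin{itemize}
\item[($*$)] For every finite vertex set $X$ and every end $\omega$, there is a set $S$ of at most $k$ vertices such that
the component of $G-S$ containing $\omega$ is disjoint from $X$.
\end{itemize}

A set $B$ of finite order, with $B$ and $B^c$ non-empty, is {\em well-linked} if
every partition of $B$ into two parts has a part of order at least $\lambda(B)$.

\begin{lemma}
\label{lm-linked}
Let $B$ be well-linked.
\begin{itemize}
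\item[(a)] In every partition of $B$ into two non-empty parts, some vertex is incident with items of both parts.
\item[(b)] If $A_1$ and $A_2$ are disjoint sets of finite order and $B\subseteq A_1\cup A_2$,
then all of $B$ can be moved into one of them without increasing the order of either.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) failed, then $\lambda(B)$ would be the sum of the orders of the two parts, both of which are positive.
For (b), we may assume that $\lambda(B\cap A_1)\ge\lambda(B)$.
Since $B\setminus A_2=B\cap A_1$, the inequalities (\ref{eq-sub}) give
$\lambda(A_1\cup B)\le\lambda(A_1)$ and $\lambda(A_2\setminus B)\le\lambda(A_2)$.
\end{proof}

Sets $A$ and $B$ {\em cross} if all four {\em corners} $A\cap B$, $A\setminus B$, $B\setminus A$ and $A^c\cap B^c$ are non-empty.
A family is {\em nested} if no two of its members cross.
A set is {\em efficient} if, for some ends $\alpha$ and $\beta$, it has minimum order among the sets that contain $\alpha$ but not $\beta$.
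The complement of an efficient set is efficient.

\begin{lemma}
\label{lm-ends}
Let $G$ be $k$-narrow. Every efficient set is well-linked, has order at most $k$ and crosses finitely many efficient sets.
Every vertex lies in the boundary of finitely many efficient sets.
Every maximal nested family $\FF$ of efficient sets separates any two ends.
\end{lemma}

\begin{proof}
Let $A$ be efficient for $\alpha$ and $\beta$.
Apply ($*$) to $\alpha$ and a finite set $X$ separating $\alpha$ from $\beta$.
The items incident with the resulting component form a set of order at most $k$ that contains $\alpha$ but not $\beta$.
Hence $\lambda(A)\le k$. If $A$ is split into two parts of finite order, then one of them contains $\alpha$ but not $\beta$.
So $A$ is well-linked.

By minimality, each vertex $v\in\partial A$ has neighbors $u$ and $w$ in the components of $G-\partial A$ containing $\alpha$ and $\beta$, respectively.
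Thus $\partial A$ is an inclusion-minimal separator of two neighbors $u$ and $w$ of $v$.
Any two vertices have only finitely many minimal separators of size at most $k$:
such a separator contains a vertex of a fixed path between them, and we can delete this vertex and use induction.
Only finitely many sets have a given finite boundary. So $v$ lies in the boundary of finitely many efficient sets.

Let $Y\supseteq\partial A$ be a finite connected vertex set.
If $B$ is efficient and $\partial B\cap Y=\emptyset$, then one of $B$ and $B^c$ has no item incident with $Y$.
By Lemma~\ref{lm-linked}(a), this set lies in $A$ or in $A^c$. Hence $A$ crosses finitely many efficient sets.

Finally, suppose that no member of $\FF$ separates $\alpha$ from $\beta$.
Choose $A$ efficient for $\alpha$ and $\beta$ so that it crosses as few members of $\FF$ as possible.
By maximality, $A$ crosses some $B\in\FF$, and we may assume that $B$ contains both $\alpha$ and $\beta$.
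Let $B$ be efficient for an end $\delta$ in $B$ and an end $\gamma$ in $B^c$.
By symmetry, $A$ contains $\gamma$. Then $A\setminus B$ contains $\gamma$ but not $\delta$, so $\lambda(A\setminus B)\ge\lambda(B)$.
By (\ref{eq-sub}), $\lambda(B\setminus A)\le\lambda(A)$, and so $B\setminus A$ is efficient for $\beta$ and $\alpha$.
If a set crosses neither $A$ nor $B$, then it or its complement lies in a corner, so it does not cross $B\setminus A$.
As $B\setminus A$ does not cross $B$, it crosses fewer members of $\FF$ than $A$ does. This contradicts the choice of $A$.
\end{proof}

\begin{lemma}
\label{lm-tree}
Let $k\ge 2$ and let $\Gamma$ be a $k$-narrow graphing of finite average degree.
After deleting a null set of components, we can assign to each component, in a Borel way,
a locally finite tree $T$ and a placement of its items at the nodes of $T$, finitely many at each node, such that
\begin{itemize}
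\item each edge of $T$ splits the items into two non-empty sets of order at most $k$, and
\item the nodes and the edges of these trees have finite density.
\end{itemize}
\end{lemma}

\begin{proof}
A finite component gets a tree with one node, so we only consider infinite components.
Sets of finite order are specified by finitely many vertices and edges, and so they form a standard Borel space.
The conditions we impose on them are Borel or analytic, and they become Borel after deleting a null set of components.

{\em Step 1: separating the ends.}
The crossing graph on efficient sets is locally finite by Lemma~\ref{lm-ends}.
It therefore has a Borel maximal independent set $\FF$ by~\cite{KST}.
Fix a component. Any two items are separated by finitely many members of $\FF$,
since the boundary of such a member meets a fixed path.
Hence there is a tree $T_0$, with the items placed at its nodes,
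whose edges correspond bijectively to the complementary pairs in $\FF$; see~\cite[Section II.1]{DD}.
Nodes without items have degree at least three.
The {\em branches} at a node $t$ are the sets of items in the components of $T_0-t$ and the singletons of the items placed at $t$.
They partition the items, they are well-linked, and they have order at most $k$.

{\em Step 2: splitting the infinite nodes.}
Let $t$ have infinitely many branches.
Since $\FF$ separates any two ends, at most one end is contained in no branch at $t$.
On the other hand, if a union of infinitely many branches has finite order, then it contains such an end:
pick an item from each of these branches and take an end at which they accumulate.
So there is exactly one such end $\omega$, and
\begin{itemize}
\item[($**$)] a union of branches that has finite order and does not contain $\omega$ consists of finitely many branches.
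\end{itemize}
Let $\LL$ be a maximal laminar family of well-linked sets of order at most $k$ that are finite unions of branches at $t$.
It contains all the branches. These families can be chosen in a Borel way for all $t$ at once,
because the intersection graph on the finite subsets of the classes of a countable Borel equivalence relation
has a Borel coloring with countably many colors~\cite[Lemma 7.3]{KM}.

We claim that $\LL$ contains an infinite increasing chain.
Otherwise, the maximal members of $\LL$ partition the items into infinitely many sets, which we call {\em blocks}.
Choose $2^k+1$ blocks and apply ($*$) to $\omega$ and the union of their boundaries.
Let $A$ be the set of items not incident with the resulting component.
Then $\lambda(A)\le k$, and $A$ contains the chosen blocks but not $\omega$.
By Lemma~\ref{lm-linked}(a), only finitely many blocks meet both $A$ and $A^c$.
Moving them one by one using Lemma~\ref{lm-linked}(b), we may assume that $A$ is a union of blocks.
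It is a finite union by ($**$).
If $A$ is not well-linked, it splits into two sets of smaller order, and by Lemma~\ref{lm-linked}(b) both can be taken to be unions of blocks.
Repeating this, we split $A$ into at most $2^k$ well-linked unions of blocks, each of order at most $k$.
One of them contains two blocks and can be added to $\LL$, a contradiction.

Let $U$ be the union of an infinite increasing chain in $\LL$.
Each vertex of $\partial U$ lies in the boundary of all large members of the chain, so $\lambda(U)\le k$.
By ($**$), $U$ contains $\omega$ and $U^c$ is a finite union of branches.
It follows from laminarity that $U$ does not depend on the chain, and that each member of $\LL$ lies in $U$ or in $U^c$.
If $U^c\ne\emptyset$, let $I$ be the finite non-empty set of items of $U$ incident with $\partial U$.
Replace each member $A\supseteq I$ of $\LL$ that is not a branch with $A\cup U^c$.
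The family remains laminar, and $\partial(A\cup U^c)\subseteq\partial A$.
Now any finitely many branches lie in a common member of $\LL$.

Take the members of $\LL$ other than branches as new nodes, and join each of them to the smallest member properly containing it.
This is a locally finite tree. We substitute it for $t$,
attaching the edge or item corresponding to each branch to the smallest new node containing that branch.
Doing so for all $t$ with infinitely many branches, we obtain a tree $T$ with the first required property.
Each node of $T$ is specified by finitely many sets of finite order, so the nodes form a standard Borel space.
Nodes without items still have degree at least three.

{\em Step 3: bounding the density.}
The set $Y$ of nodes that carry items has finite density, since $\Gamma$ has finite average degree.
Assign each node to the nearest node of $Y$, breaking ties by a Borel linear order.
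This partitions each tree into subtrees, called {\em cells}. Contracting the cells gives an acyclic Borel graph on $Y$.
Another graph on $Y$ with the same components is obtained by joining the node of each edge of $\Gamma$ to the nodes of its two ends.
The edges of the latter graph have finite density.
Gaboriau's theorem~\cite{Gab} says that an acyclic graph has the smallest edge density among all Borel graphs with the same components
on a finite measure space, provided that the components preserve the measure.
So the edges between cells have finite density.

Consider a subtree of a cell that has $n$ nodes and includes the node of the cell that lies in $Y$.
Its other nodes have degree at least three, so at least $n$ edges of $T$ leave it.
Beyond each of these edges there is an item, and hence an edge leaving the cell.
Thus a cell has no more nodes than there are edges leaving it.
Consequently, the nodes have finite density, and so do the edges inside the cells.
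\end{proof}

\section{Approximations without errors}
\label{sec-exact}

We now reassemble the pieces into a finite graph in which every vertex looks like a vertex of the graphing.

\begin{theorem}
\label{thm-exact}
Let $\Gamma$ be a colored $k$-narrow graphing of finite average degree, let $r,q\in\NN$ and let $\varepsilon>0$.
There is a non-empty finite colored graph $B$ such that every $(r,q)$-type that occurs in $B$ has positive measure in $\Gamma$, and
the proportion of vertices of each $(r,q)$-type in $B$ differs from its measure by less than $\varepsilon$.
\end{theorem}

\begin{proof}
We may assume that $k\ge 2$. Take the trees from Lemma~\ref{lm-tree}, and
choose $q'$ so that every $(r,q)$-type is defined by a formula of depth $q'$.

{\em Pieces.}
The {\em thread} of a vertex $v$ is the smallest subtree containing all items incident with $v$. It is finite.
The node that carries the item $v$ is the {\em home} of $v$.
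The {\em bag} of a node $t$ is the finite set of vertices whose threads contain $t$.
A {\em port} of $t$ is an incidence of $t$ with an edge $e$ of the tree.
Its {\em list} consists of the vertices whose threads contain $e$, in a fixed Borel linear order.
The list has between $1$ and $k$ entries.
The items on the two sides of $e$, with their incident vertices, form two graphs whose boundary is the list:
the {\em inner} graph on the side of $t$ and the {\em outer} graph on the other side.
The {\em state} of the port records the $q'$-types of both graphs and, for each entry of the list, the side containing its home.
There are finitely many states.
If one port of $e$ has state $\sigma$, then the other has the {\em opposite} state $\bar\sigma$, and $\bar\sigma\ne\sigma$ since the list is non-empty.

The {\em piece} at $t$ is the isomorphism type of the following finite structure:
the colored bag, the edges of $\Gamma$ placed at $t$, the set of vertices whose home is $t$, and the ports with their lists and states.
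The composition principle has two consequences.
\begin{itemize}
\item[(P1)] If graphs of the prescribed outer types are glued to all ports of a piece but one,
the result has the inner type prescribed at the remaining port.
\item[(P2)] If such graphs are glued to all ports, each vertex at home in the piece gets the same $(r,q)$-type
as it has in every occurrence of the piece in $\Gamma$. We call this its {\em intended} type.
\end{itemize}

{\em Balancing the ports.}
Let $d(P)$ be the density of nodes with piece $P$.
There are countably many pieces, so we may assume that all pieces that occur have positive density.
Then every intended type has positive measure.
Let $n_\sigma(P)$ be the number of ports of $P$ with state $\sigma$, and let $a(P)$ be the vector $(n_\sigma(P)-n_{\bar\sigma}(P))_\sigma$.
Let $m_\tau(P)$ be the number of vertices at home in $P$ with intended type $\tau$.
Then $\sum_P d(P)m_\tau(P)$ is the measure of $\tau$. Since the edges of the trees have finite density,
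$$\sum_P d(P)a(P)=0,$$
and this sum converges absolutely.

For each state $\sigma$ that occurs, fix an edge $e_\sigma$ with a port in this state, and
let $U_\sigma$ be the finite tree formed by the threads containing $e_\sigma$.
Let $\PP_1$ be a finite set of pieces that includes all pieces of the trees $U_\sigma$ and whose vectors $a(P)$ span the same space as those of all pieces.
For a large finite set $\PP_2\supseteq\PP_1$, the sum of $d(P)a(P)$ over $\PP_2$ is arbitrarily small.
It can be made zero by an arbitrarily small change of the weights on $\PP_1$.
The equations have integer coefficients, so a further small change makes all weights on $\PP_2$ rational.
After scaling, we have positive integers $c(P)$, $P\in\PP_2$, such that $\sum_P c(P)a(P)=0$ and
the numbers $\sum_P c(P)m_\tau(P)$, normalized to sum to one, are within $\varepsilon$ of the measures of the types.

An {\em assembly} is a finite multigraph whose nodes are copies of pieces, in numbers proportional to $c(P)$, and
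whose edges match all the ports in pairs with opposite states. Loops are allowed.
Using a large multiple of $c$, we first form disjoint copies of all the trees $U_\sigma$ and then match the remaining ports arbitrarily.
This gives an assembly $D$. Every finite cover of constant degree of an assembly is an assembly.
There are such covers of arbitrarily large girth, because free groups are residually finite.

{\em Repairing the threads.}
A {\em slot} of an assembly is a node together with a vertex of its bag.
Each edge of the assembly {\em links} the slots at corresponding positions in the lists of its two ports.
The {\em threads} of the assembly are the components of the resulting graph on slots.
Direct each link towards the side that contains the home according to the states.
A slot has out-degree zero if its vertex is at home in its piece, and out-degree one otherwise.
So each thread is either a tree with exactly one home slot, or it has exactly one cycle and no home slot.
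In the latter case we call it {\em bad}.

Let $N$ be the number of slots of $D$, and pass to a cover of some degree $m$ with girth more than $3N$.
A slot has at most one link at each port, so a cycle in a thread projects to a non-backtracking closed walk in the cover.
Its length is therefore more than $3N$. As there are $mN$ slots, fewer than $m/3$ threads are bad.
The cover also contains $m$ copies of each tree $U_\sigma$, and all these copies are disjoint.

Suppose that a bad thread exists. Let $e$ be an edge used by its cycle, with ports in states $\sigma$ and $\bar\sigma$.
Take an intact copy of $U_\sigma$ that does not contain $e$, and let $e'$ be its edge corresponding to $e_\sigma$.
Exchange the partners of the ports of $e$ and $e'$, so that opposite states are again matched.
Deleting the links along $e$ destroys the cycle.
The threads through $e'$ are distinct trees that use only edges of the copy of $U_\sigma$.
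Deleting the links along $e'$ splits each of them into two trees, and each new link attaches one of these trees to a slot outside all of them.
No new cycle arises, and so the number of bad threads decreases.
Each exchange damages at most two copies of the trees $U_\sigma$, and fewer than $m/3$ exchanges are needed.
Hence a suitable intact copy is always available, and we reach an assembly with no bad thread.

{\em The finite graph.}
Let $L$ be the maximum number of slots in a thread of this assembly, and pass to a cover with girth more than $2(r+1)L+3$.
The threads are trees, so they lift isomorphically, and no lifted thread visits a node twice.
The vertices of $B$ are the lifted threads. All slots of a thread have the same color, since the states record the colors in the lists.
Two threads are adjacent if they contain the two ends of an edge of some copy of a piece.
The vertices of $B$ correspond bijectively to the home slots.
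So it remains to show that each vertex $v$ of $B$ has its intended type.

Let $t$ be the node containing the home slot of $v$, and let $U$ be the ball of radius $(r+1)L$ around $t$ in the cover. It is a tree.
All threads at distance at most $r$ from $v$ in $B$ lie inside $U$, and they do not appear in the list of any port leaving $U$.
Glue the pieces of $U$ along its edges, and glue a graph of the prescribed outer type to each port leaving $U$.
In the resulting graph, the ball of radius $r$ around $v$ is the same as in $B$.
Applying (P1) from the leaves of $U$ towards $t$, we find that the graph glued to each port of $t$ has the prescribed outer type.
By (P2), the vertex $v$ has its intended type.
\end{proof}

\section{Sparse narrow modelings are limits}
\label{sec-main}

We first reduce to the case of finitely many anchors in total.
In this section and the next, $\Psi$ is a finite set of formulas.
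By adding dummy variables, we assume that they all have $p$ free variables.

\begin{lemma}
\label{lm-reduce}
Let $M$ be a sparse strong modeling and let $\varepsilon>0$.
There are a finite set $C\subseteq Z$, a Borel union $\Gamma$ of components of $M^\circ$ and a probability measure $\nu$ on $\Gamma$ such that
\begin{itemize}
\item[(a)] all anchors of $\Gamma$ lie in $C$, and each finite component of $\Gamma$ has infinitely many twins in $M$,
\item[(b)] $(\Gamma,\nu)$ is a graphing of finite average degree, which is hyperfinite if $M$ is,
\item[(c)] $p$ independent $\nu$-random vertices lie in distinct components of $\Gamma$ with probability more than $1-\varepsilon$, and
\item[(d)] for each $\psi\in\Psi$, the probability that they satisfy $\psi$ in $M$ is within $\varepsilon$ of $\langle\psi,M\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Restrict to a conull Borel union of components of $M^\circ$ on which (S2) and (S3) hold.
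The map sending a vertex to the set $A$ of anchors of its component is Borel.
Disintegrate $\mu$ over this map as $\mu=\int\mu_A\dd\rho(A)$.
The components are generated by countably many measure-preserving matchings, and the map is constant on components.
By the uniqueness of disintegration, almost every $\mu_A$ is preserved by all these matchings.
Almost every $\mu_A$ also has finite average degree.
If $M$ is hyperfinite, take witnessing sets $X_n$ with $\sum_n\mu(X_n)<\infty$; then $\mu_A(X_n)\to 0$ for almost every $A$.

Sample $A_1,\ldots,A_m$ independently from $\rho$.
Let $C$ be their union, let $\Gamma$ consist of the components whose set of anchors is one of the sets $A_i$, and
let $\nu$ be the average of the measures $\mu_{A_i}$. Then (a) and (b) hold almost surely.
For a Borel set $W$ of $p$-tuples, $\nu^p(W)$ is the average of the $m^p$ terms $(\mu_{A_{i_1}}\times\cdots\times\mu_{A_{i_p}})(W)$.
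A term with distinct indices has expectation $\mu^p(W)$, and terms with disjoint sets of indices are independent.
Hence $\nu^p(W)$ tends to $\mu^p(W)$ in probability as $m$ grows.
We apply this to the sets defined by the formulas in $\Psi$, and to the set of tuples with two entries in the same component.
The last set is $\mu^p$-null, because the components are countable and $\mu$ has no atoms.
So (c) and (d) hold with positive probability when $m$ is large.
\end{proof}

We fix some notation associated with Lemma~\ref{lm-reduce}.
Let $M'$ be the graph $M-C$ in which the color of a vertex is the set of its neighbors in $C$.
The components of $\Gamma$ are components of $M'$.
Any colored graph $H'$ with these colors gives a graph $H$ by adding the subgraph of $M$ induced by $C$ and joining it to $H'$ according to the colors.
Each $\psi\in\Psi$ translates to a formula that holds in $H'$ at the same tuples of vertices of $H'$ at which $\psi$ holds in $H$.

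Apply Gaifman's theorem to these translations to get $r$, $q$ and $\Sigma$.
For each $\psi\in\Psi$, there is a set $\Theta_\psi$ of $p$-tuples of $(r,q)$-types with the following property.
If $H'$ agrees with $M'$ on $\Sigma$, then a tuple of vertices from distinct components of $H'$ satisfies $\psi$ in $H$
if and only if its tuple of types belongs to $\Theta_\psi$.
Let $\pi$ be the distribution of the $(r,q)$-type of a $\nu$-random vertex of $M'$. By (c) and (d),
\begin{equation}
\label{eq-pi}
|\pi^p(\Theta_\psi)-\langle\psi,M\rangle|<2\varepsilon\quad\mbox{for every $\psi\in\Psi$.}
\end{equation}

We can now prove the main theorem. It implies Theorem~\ref{thm-main} by the last observation in Section~\ref{sec-notation}.

\begin{theorem}
\label{thm-narrow}
Let $M$ be a sparse strong modeling such that $M^\circ$ is $k$-narrow for some $k$.
Then $M$ is a limit of finite graphs if and only if it has the finite model property.
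\end{theorem}

\begin{proof}
Necessity is clear. For sufficiency, it is enough to find, for every $\Psi$ and $\varepsilon>0$,
a finite graph $G$ with $|\langle\psi,G\rangle-\langle\psi,M\rangle|<4\varepsilon$ for all $\psi\in\Psi$.
We use the notation above.

Every type $\tau$ with $\pi(\tau)>0$ occurs in $M'$ at arbitrarily many vertices that are arbitrarily far apart.
Indeed, if $\tau$ occurs in a finite component of $\Gamma$, then it occurs in each of its twins.
Otherwise, since $\tau$ has positive measure, it occurs infinitely often in some infinite component, and this component is locally finite.

Theorem~\ref{thm-exact} gives a finite colored graph $B$ all of whose types have positive probability under $\pi$, and
whose distribution $\pi_B$ of types satisfies $|\pi_B^p(\Theta_\psi)-\pi^p(\Theta_\psi)|<\varepsilon$ for all $\psi\in\Psi$.
The finite model property gives a finite colored graph $F'$ that agrees with $M'$ on $\Sigma$:
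we quantify existentially over the vertices of $C$, take a finite model, and delete the witnesses after recording their neighborhoods as colors.

Let $G'$ be the disjoint union of $F'$ and $n$ copies of $B$. We claim that $G'$ agrees with $M'$ on $\Sigma$.
A sentence of $\Sigma$ that is true in $M'$ is true in $F'$, and hence in $G'$.
Conversely, let it be true in $G'$. If all its witnesses lie in $F'$, then it is true in $F'$ and hence in $M'$.
Otherwise, one witness has a type $\tau$ with $\pi(\tau)>0$, and vertices of type $\tau$ witness the sentence in $M'$.

Let $G$ be obtained from $G'$ by adding $C$.
With probability tending to one as $n$ grows, $p$ random vertices of $G$ lie in distinct copies of $B$.
Given this event, their types are independent with distribution $\pi_B$.
Thus $\langle\psi,G\rangle$ tends to $\pi_B^p(\Theta_\psi)$, and (\ref{eq-pi}) completes the proof.
\end{proof}

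\section{Limits inside a class}
\label{sec-class}

The proof of Theorem~\ref{thm-class} uses the replacement of protrusions, a technique from kernelization~\cite{BFL}.
The next lemma is standard. For a vertex set $S$, we write $N(S)$ for the set of its neighbors outside $S$.

\begin{lemma}
\label{lm-prot}
Let $G$ be a finite graph of tree-width at most $k$.
\begin{itemize}
\item[(a)] For every $t\ge 1$, there is a set $X_0$ of at most $(k+1)|G|/t$ vertices such that each component of $G-X_0$ has at most $t$ vertices.
\item[(b)] Every vertex set $X_0$ lies in a set $X$ with $|X|\le 2(k+1)|X_0|$ such that
the components of $G-X$ can be split into at most $4|X_0|+1$ groups, each with at most $2k+2$ neighbors in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a tree-decomposition of width at most $k$ with a rooted binary tree.
For (a), repeatedly choose a lowest node whose subtree contains more than $t$ remaining vertices,
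put its bag into $X_0$, and discard all vertices of the subtree.
For (b), mark one node for each vertex of $X_0$ whose bag contains it, and close the marked set under lowest common ancestors.
At most $2|X_0|$ nodes are marked. Let $X$ be the union of their bags.
The unmarked nodes form at most $4|X_0|+1$ subtrees, each adjacent to at most two marked nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-class}]
Let $k$ bound the tree-width of the graphs in $\CC$.

{\em Sufficiency.}
Fix $\Psi$ and $\varepsilon>0$. Let $q_0$ bound the depths of the formulas in $\Psi$ and of the sentence defining $\CC$.
There is a constant $c$ such that every finite graph with at most $2k+2$ boundary vertices
has the same monadic second order $q_0$-type as one with at most $c$ vertices.
Fix $\delta>0$ that is small in terms of $c$, $k$, $p$ and $\varepsilon$.
We first find arbitrarily large finite sets $S$ of vertices of $M$ such that $|N(S)|\le\delta|S|$ and
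a random $p$-tuple from $S$ satisfies each $\psi\in\Psi$ in $M$ with probability within $3\varepsilon$ of $\langle\psi,M\rangle$.

We use Lemma~\ref{lm-reduce} and the notation following it.
Choose a Borel set $Y$ such that all components of $\Gamma-Y$ are finite and
both $\nu(Y)$ and $\int_Y\deg_\Gamma\dd\nu$ are smaller than a sufficiently small $\eta>0$.
Call these components {\em clusters}.
Sample $n$ clusters independently from their density measure, normalized to a probability measure.
The size of a cluster has finite expectation, so the law of large numbers gives the following for large $n$.
The distribution of types among the sampled vertices is within $O(\eta)$ of $\pi$.
The number of edges from the sampled clusters to $Y$ is $O(\eta)$ times their total size.
Each cluster contains a fraction $o(1)$ of the sampled vertices.

Infinite components of $\Gamma$ are $\nu$-null, so almost surely none of them is sampled twice.
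Clusters in finite components can be replaced with their images in twins.
Thus we may assume that the $n$ clusters lie in distinct components of $M'$.
Let $S$ be their union. Apart from the fixed finite set $C$, it has $O(\eta)|S|$ neighbors.
A random $p$-tuple from $S$ lies in distinct components of $M'$ with probability $1-o(1)$.
By (\ref{eq-pi}), the set $S$ is as required when $\eta$ is small and $n$ is large.

One sentence expresses the existence of a copy of $S\cup N(S)$ such that the copy of $S$ has no further neighbors and
its $p$-tuples satisfy the same formulas of $\Psi$ as they do in $M$.
Let $F\in\CC$ be a model of this sentence, and identify $S$ with its copy in $F$.
Apply Lemma~\ref{lm-prot}(b) to $F-S$ with $X_0=N(S)$. No group has a neighbor in $S$.
Replace each group, with its neighborhood as the boundary, by a graph of the same monadic second order $q_0$-type with at most $c$ vertices.
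By the composition principle, the resulting graph $G$ belongs to $\CC$, and the tuples from $S$ still satisfy the same formulas of $\Psi$.
The graph $G$ has at most $2(k+1)\delta|S|+c(4\delta|S|+1)$ vertices outside $S$.
So a random $p$-tuple lies in $S$ with probability more than $1-\varepsilon$, and
$|\langle\psi,G\rangle-\langle\psi,M\rangle|<4\varepsilon$ for every $\psi\in\Psi$.

{\em Necessity.}
Let $M$ be a limit of graphs $G_n\in\CC$. It has the finite model property in $\CC$.
The graphs $G_n$ have average degree at most $2k$, so $\int\min\{\deg(x),D\}\dd\mu(x)\le 2k$ for every $D$. This gives (S1).

Delete all edges incident with vertices of degree more than $D$ in $M$ and in the graphs $G_n$.
We obtain a graphing of bounded degree and a sequence converging to it in the Benjamini-Schramm sense.
By Lemma~\ref{lm-prot}(a), the sequence is a hyperfinite family.
Schramm's theorem~\cite{Sch}, see also~\cite[Theorem 21.13]{Lov}, says that the limit graphing of such a family is hyperfinite.
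The measure of the vertices of degree more than $D$ tends to zero as $D$ grows, so $M$ is hyperfinite.

To prove (S2) and (S3), fix $D$ and $\eta>0$.
By Lemma~\ref{lm-prot}, there is $t$ such that each $G_n$ has a set $X$ of at most $\eta|G_n|$ vertices with the following property.
The components of $G_n-X$ have at most $t$ vertices each, and they form at most $\eta|G_n|+1$ groups with at most $2k+2$ neighbors each.
Call a vertex {\em heavy} if its degree exceeds $t+2k+2$. All heavy vertices lie in $X$.
Call a vertex set {\em small} if it is connected and has at most $D$ vertices, all of degree at most $D$.

At most $c_1|X|$ vertices lie in small sets that meet $X$, where $c_1$ depends only on $D$.
A small set that avoids $X$ has at most $2k+2$ heavy neighbors, and it is a component of $G_n-X$ if all its neighbors are heavy.
In each group, at most $c_2$ vertices lie in small components with fewer than $D$ twins, where $c_2$ depends only on $D$ and $k$.
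So all but $(c_1+c_2)\eta|G_n|+c_2$ vertices $x$ have the following first order property:
every small set containing $x$ has at most $2k+2$ heavy neighbors, and it has at least $D$ twins if all its neighbors are heavy.
In $M$, this property therefore holds with probability at least $1-(c_1+c_2)\eta$.
The vertices of $Z$ are heavy for every $t$.
Letting $\eta$ tend to zero and then $D$ tend to infinity, we get (S2), with at most $2k+2$ anchors, and (S3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-trees}]
By Theorem~\ref{thm-class}, we may assume that $M$ has the finite model property in the class of trees and that $\mu(Z)=0$, and
we must show that the inequality holds if and only if $M$ is sparse and hyperfinite.
The graph $M$ is acyclic and has no finite component.
The integrand equals $\deg_{M^\circ}+2\deg_Z$.
On a finite component $K$ of $M^\circ$ with $a\ge 1$ anchors, its average is $2+2(a-1)/|K|$.
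An acyclic graphing with infinite components has average degree at least two, with equality if and only if it is hyperfinite~\cite{Gab}.
So the inequality holds if and only if $M$ is hyperfinite and, almost everywhere,
finite components of $M^\circ$ have one anchor and infinite ones have none.

Suppose that $M$ is sparse. A finite component with two anchors and a twin would create a cycle.
In an infinite component, each of the finitely many anchors has only one neighbor, so the infinite components with an anchor form a null set.
Conversely, suppose that the inequality holds. Then (S1) and (S2) follow.
Fix $b$, and consider the components with one anchor, at most $b$ vertices and at most $b$ twins.
Each vertex of $Z$ is the anchor of a bounded number of them.
By the mass transport principle, their vertices adjacent to $Z$ form a null set, and hence so do the components. This gives (S3).
\end{proof}

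\section{Counterexamples}
\label{sec-counter}

Our first two examples come from the following observation.

\begin{lemma}
\label{lm-add}
Let $(G_n)_{n\in\NN}$ be finite graphs of bounded degree, and let $\Gamma$ be an atomless graphing.
Suppose that for every rooted ball occurring in $\Gamma$, the number of its occurrences in $G_n$ tends to infinity.
Then adding a countable null graph to $\Gamma$ as a disjoint union gives a sparse strong modeling
with the finite model property in $\{G_n:n\in\NN\}$.
\end{lemma}

\begin{proof}
Add a countable graph $M_0$ that is elementarily equivalent to a non-principal ultraproduct of the graphs $G_n$.
Every ball of $\Gamma$ occurs in $M_0$ infinitely often, so the union is elementarily equivalent to $M_0$ by Hanf's theorem~\cite{EF}.
The union has bounded degree, so its definable sets are Borel by Gaifman's theorem.
It is strong and sparse because $\Gamma$ is an atomless graphing of bounded degree.
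\end{proof}

Let $G_n$ be the complete binary tree of depth $n$, and let all components of $\Gamma$ be $3$-regular trees.
We get a strong acyclic modeling with the finite model property in the class of trees and with average degree three.
It is a limit of finite graphs by Theorem~\ref{thm-main}, but it is not a limit of finite trees.
So the inequality in Corollary~\ref{cor-trees} is needed.

\begin{theorem}
\label{thm-planar}
There is a sparse hyperfinite strong modeling of bounded degree that has the finite model property in the class of planar graphs and
is not a limit of any sequence of finite graphs.
\end{theorem}

\begin{proof}
We first work with colored graphs whose edges are directed and labeled as horizontal or vertical.
By Berger's theorem~\cite{Ber}, some finite set of Wang tiles admits a tiling of the plane but no doubly periodic one.
Let $\Omega$ be a minimal non-empty closed translation-invariant set of such tilings, equipped with an invariant probability measure.
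Its product with an irrational rotation in each of the two directions is a free action of $\ZZ^2$ on an atomless space.
Let $\Gamma$ be the graph of this action. Every vertex is colored red and carries its tile at the origin.
The graphing $\Gamma$ is hyperfinite because $\ZZ^2$ is amenable.

Let $Q_n$ be the $n\times n$ grid. The diagonal from south-west to north-east is white, the vertices above it are blue, and those below it are red.
The red vertices carry the tiles of a fixed tiling from $\Omega$.
By minimality, the number of occurrences in $Q_n$ of each ball of $\Gamma$ tends to infinity.

We read rows from west to east and columns from north to south. Every $Q_n$ satisfies a sentence $\theta$ that expresses the following.
\begin{itemize}
\item Each vertex has exactly one color and at most one neighbor in each of the four directions.
A horizontal and a vertical edge with a common end always lie on a square with the usual directions.
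\item Consecutive vertices in a row or column are colored blue-blue, blue-white, white-red or red-red.
No row or column starts with a red vertex or ends with a blue one.
\item Each red vertex carries one tile, and the tiles of adjacent red vertices match.
\end{itemize}
We claim that a finite model of $\theta$ has no more red vertices than blue ones.
By the first condition, each component is covered by a grid $I\times J$, where each of $I$ and $J$ is a finite interval or $\ZZ$.
Suppose that $I=\ZZ$. Then each row is periodic, and so it is all red or all blue.
Red and blue vertices are never adjacent, so the component is monochromatic, and this forces $J=\ZZ$.
A red component would give a doubly periodic tiling. Hence the component is blue. The case $J=\ZZ$ is symmetric.

If $I$ and $J$ are finite, then the component is the grid $I\times J$ itself, and each row and each column contains exactly one white vertex.
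The south-west corner starts a row and ends a column, so it is white.
The vertex north-east of a white vertex lies east of a blue vertex and north of a red one, so it is white as well.
Hence the component is a square with a white diagonal, and it has equally many red and blue vertices. This proves the claim.

To obtain ordinary graphs, subdivide each edge twice.
Then attach to every vertex a positive number of leaves that identifies its role:
the color and tile of an original vertex, or the label of the edge and the position on it of a new vertex.
The original structure is first order definable from this encoding.
The encodings of the grids $Q_n$ are planar and have bounded degree, and
the encoding of $\Gamma$ is a hyperfinite graphing after its measure is normalized.
Let $M$ be the modeling given by Lemma~\ref{lm-add}. It satisfies the translation of $\theta$.
Its red vertices have positive measure and its blue vertices have measure zero.
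By the claim, $M$ is not a limit of finite graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dich}]
A minor-closed class has finitely many excluded minors~\cite{RSXX}, so it is definable in monadic second order logic.
Thus (a) implies (b) and (c) by Theorems~\ref{thm-main} and~\ref{thm-class}.
If (a) fails, then $\CC$ contains all planar graphs~\cite{RSV}.
Every finite subgraph of the modeling from Theorem~\ref{thm-planar} is a subgraph of a finite planar graph,
so this modeling violates both (b) and (c).
\end{proof}

It remains to show that sparseness is needed in Theorem~\ref{thm-main}.

\begin{theorem}
\label{thm-nonsparse}
There is a strong modeling of tree-width two that has the finite model property and is not a limit of finite graphs.
\end{theorem}

\begin{proof}
Let $H_1$ be a single edge. Let $H_{n+1}$ be a finite connected cover with girth more than $n+2$
of the multigraph obtained from $H_n$ by doubling each edge.
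The graphs $H_n$ are bipartite and regular, and their degrees tend to infinity.
Their inverse limit $H$ is a closed bipartite graph on a compact space. It is acyclic and all its degrees are infinite.
The uniform measures on the edges of the graphs $H_n$ define a probability measure on the edges of $H$.
Conditioned on its end in either part, a random edge projects to a uniformly random edge at the corresponding vertex of $H_n$.
So these conditional distributions have no atoms.

The theory of acyclic graphs with all degrees infinite is complete, and
in it every formula is equivalent to a Boolean combination of bounds on distances.
Hence the definable sets of $H$ are Borel, and every sentence true in $H$ is true in $H_n$ for large $n$.
Let $M$ be obtained from $H$ by replacing each edge with two internally disjoint paths of lengths two and three.
Put the measure on the middle vertices of the short paths.
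The graph $M$ has tree-width two. Since it is interpreted in $H$, its definable sets are Borel, and
the same operation applied to the graphs $H_n$ shows that it has the finite model property.

Let $A$, $B$, $a$ and $b$ be as in the mass transport principle, with $a\ge 1$.
Each middle vertex in $A$ has a neighbor in $B$, and each vertex of $B$ is adjacent to finitely many vertices of $A$.
As the conditional distributions have no atoms, $\mu(A)=0$. So $M$ is strong.

The middle vertices form a definable set of measure one.
A sentence true in $M$ states that each of them has its own two inner vertices on the parallel long path, and that these are not middle vertices.
In any finite model of this sentence, the middle vertices make up at most one third of all vertices.
Therefore $M$ is not a limit of finite graphs.
\end{proof}

\end{document}
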